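\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\reach}{\leadsto}

\title{Maker--Breaker Crossing Games Just Below the Critical Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(p,q)$-crossing game, Maker tries to join the left and right sides of a grid of length $m$ and width $n$. She claims $p$ edges per turn, against Breaker's $q$. Day and Falgas-Ravry proved that if $n>q$, then Maker wins for every $m$ exactly when $p\geqslant 2q$. We show that the transition occurs at an exponential length. Allow $p=2q-\delta$ to be real, so that Maker is one edge short on a proportion $\delta$ of her turns. For absolute constants $c,C,\delta_0>0$:
\begin{itemize}
\item if $\delta\leqslant\delta_0$ and $n\geqslant Cq$, then Maker wins whenever $m\leqslant\delta^{-cn}$;
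\item Breaker wins whenever $m>n\lceil 2q(2q/\delta)^{n(n-1)}\rceil$.
\end{itemize}
At $\delta=1$ the second bound halves the previous exponent and lowers its base. The first bound does not reach $\delta=1$. We also answer a question of Day and Falgas-Ravry on Bridg-it with occasional extra moves.
\end{abstract}

\section{Introduction}
\subsection{Results and organisation of the paper}

Consider the grid graph with $n$ rows of $m$ vertices. In the \emph{$(p,q)$-crossing game}, Maker and Breaker take turns to claim $p$ and $q$ of its edges respectively, with Maker starting. Maker wins if she obtains a path from the left side to the right side, and otherwise Breaker wins. Write $m_0(n;p,q)$ for the least length $m$ at which Breaker has a winning strategy. He then wins at all greater lengths too.

The main result of Day and Falgas-Ravry \cite[Theorems 1.1 and 1.2]{DF1} is that $m_0=\infty$ if $p\geqslant 2q$ and $n>q$, while $m_0$ is finite if $p\leqslant 2q-1$. Their proof gives
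\begin{equation}\label{old}
m_0(n;2q-1,q)\leqslant (n+1)\big((6q-2)^{2n^2-2n+1}+2q-1\big).
\end{equation}
They ask whether the truth is subexponential in $n$ \cite[Question 6.5]{DF1}. We know of no superlinear lower bound at any bias below $2q$.

To look closely at the transition, we let $p$ be real: on her $t$-th turn Maker claims $\lfloor pt\rfloor-\lfloor p(t-1)\rfloor$ edges. Integer $p$ gives the original game. The $(1+1/M,1)$-game is the variant in \cite[Question 6.2]{DF1}, where Maker has one extra edge every $M$ turns. Our main result is that exponentially long boards are necessary throughout a window below $2q$ whose width does not depend on $q$.

\begin{theorem}\label{maker}
There are absolute constants $c,C,\delta_0>0$ with the following property. If $q\in\mathbb N$, $0<\delta\leqslant\delta_0$, $n\geqslant Cq$ and $m\leqslant\delta^{-cn}$, then Maker wins the $(2q-\delta,q)$-crossing game on the $m\times n$ grid.
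\end{theorem}

\begin{theorem}\label{breaker}
If $q,n\in\mathbb N$, $0<\delta\leqslant q$ and $m>n\lceil 2q(2q/\delta)^{n(n-1)}\rceil$, then Breaker wins the $(2q-\delta,q)$-crossing game on the $m\times n$ grid.
\end{theorem}

Thus, for $\delta\leqslant\delta_0$ and $n\geqslant Cq$,
\[
(1/\delta)^{cn}<m_0(n;2q-\delta,q)\leqslant(2q/\delta)^{O(n^2)}.
\]
In particular $m_0$ is not subexponential in $n$, and for fixed $n$ it diverges between two powers of $1/\delta$ as $\delta\to0$. At $\delta=1$, Theorem~\ref{breaker} improves \eqref{old} to
\[
m_0(n;2q-1,q)\leqslant n(2q)^{n^2-n+1}+1.
\]
We stress that our $\delta_0$ is much smaller than $1$. Theorem~\ref{maker} therefore says nothing about the integer game $(2q-1,q)$, for which \cite[Question 6.5]{DF1} remains open.

For the $(1+1/M,1)$-game, Day and Falgas-Ravry note that Maker can win at length $n+\Omega(\log n)$, and ask whether she can reach $(1+\varepsilon)n$ for some $\varepsilon=\varepsilon(M)>0$. She can, with $\varepsilon=1/M$.

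\begin{theorem}\label{bridgit}
For every real $p\geqslant1$, Maker wins the $(p,1)$-crossing game on the $m\times n$ grid whenever $m\leqslant\lfloor pn\rfloor+1$.
\end{theorem}

Section~\ref{prelim} fixes notation. Theorems~\ref{breaker}, \ref{maker} and~\ref{bridgit} are proved in Sections~\ref{secB}, \ref{secM} and~\ref{secO} respectively, and Section~\ref{end} discusses what remains open.

\subsection{Background and motivation}

The $(1,1)$-crossing game is Bridg-it, a special case of the Shannon switching game solved by Lehman \cite{Le}. Biased crossing games were introduced in \cite{DF1} as a tool for percolation games on the infinite lattice \cite{DF2}. Wallwork \cite{Wa} adapted the Maker strategy of \cite{DF1} to triangular and hexagonal grids.

The ratio $2$ arises because a connected set of $k$ lattice edges can have $2k+4$ boundary edges. Dvo\v{r}\'ak, Mond and Souza \cite{DMS} call this the perimetric barrier. They break it for the task of enclosing the component of the origin, when the biases are large. In a crossing game Maker must instead control all of her opponent's components at once.

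The closest antecedent of our Maker strategy is due to Hod and Naor \cite{HN}. They show that $d-2$ replies to each single move keep all components small in a $d$-regular graph. Their strategy orients the graph so that directed paths are short, and closes incoming edges first. Our plain clusters adapt this idea to turns of $q$ edges. The main new ingredient is a way to carry the edges that Maker cannot afford without letting components grow. We also use the idea of proving that a winning strategy exists by analysing a random one, as in Bednarska and {\L}uczak \cite{BL}, and we finish with a Peierls argument. Theorem~\ref{breaker} comes from a tighter analysis of the strategy in \cite[Section 3]{DF1}, and Theorem~\ref{bridgit} is a quantitative version of Lehman's argument.

\section{Preliminaries}\label{prelim}

The vertical edges in the first and last columns are of no use to either player. As in \cite{DF1} we delete them and call the resulting board $S_{m\times n}$. Breaker's edges are \emph{red} and Maker's are \emph{blue}. Extra edges never hurt a player, so a strategy may prescribe fewer edges than the rules allow.

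We identify each edge with its dual edge. After a translation, the dual of $S_{m\times n}$ is a subgraph $H$ of $\mathbb Z^2$ with vertex set $\{1,\dots,m-1\}\times\{0,\dots,n\}$. We use the following known facts.
\begin{enumerate}[(F1)]
\item Once every edge is claimed, Breaker has won if and only if $H$ contains a red path from row $0$ to row $n$ \cite[Lemma 2.1]{DF1}.
\item The board $S_{(n+1)\times n}$ is self-dual and has $2n^2-2n+1$ edges. Whichever player moves first wins the $(1,1)$-game on it \cite[Proposition 2.4]{DF1}.
\item If a multigraph has two edge-disjoint spanning trees, then Maker, moving second in the $(1,1)$-game on its edges, can join any two given vertices \cite{Le}.
\item The edge sets of a multigraph that are unions of two forests are the independent sets of a matroid. This is a case of the matroid union theorem \cite{Ox}.
\end{enumerate}

\section{The $(2q-\delta,q)$-game: Breaker wins on long boards}\label{secB}

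\begin{proof}[Proof of Theorem~\ref{breaker}]
Put $p=2q-\delta$, $\beta=\delta/(2q)\leqslant1/2$, $T=n(n-1)$ and $N=\lceil2q\beta^{-T}\rceil$. The board contains $N$ edge-disjoint copies of $S_{(n+1)\times n}$, which we call strips. Breaker wins if he wins in one of them.

Breaker may imagine that some free edges are blue. A strip is \emph{$k$-ready} if it has $k$ red and $k$ blue edges, imaginary ones included, and Breaker wins the $(1,1)$-game in it when moving next. By (F2), after Maker's first turn there are $N_0\geqslant N-2q+1$ strips that are $0$-ready.

Phase $k$ begins on Breaker's turn, with $N_k$ strips that are $k$-ready. A strip from this collection is \emph{waiting} if neither player has played in it during the phase. As long as at least $q$ strips are waiting, Breaker makes a winning $(1,1)$-move in each of $q$ of them, and Maker replies. A strip in which Breaker has played, and which receives at most one blue edge during the phase, is $(k+1)$-ready when the phase ends. (If it receives none, Breaker imagines one.)

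Suppose that the phase lasts $t$ turns for each player, and that Maker plays $x$ edges in waiting strips. Then $qt+x\geqslant N_k-q+1$. She plays at most $pt+1$ edges in all, so
\[
N_{k+1}\geqslant qt-\frac{pt+1-x}{2}\geqslant\beta(qt+x)-\frac12\geqslant\beta(N_k-q+1)-\frac12 .
\]
As $(1-2\beta)(q-\frac12)\geqslant0$, this gives $N_{k+1}+q\geqslant\beta(N_k+q)$. Hence
\[
N_T+q\geqslant\beta^T(N-q+1)\geqslant q+1,
\]
and some strip is $T$-ready on Breaker's turn. This strip has just one free edge, and Breaker wins by claiming it.
\end{proof}

\section{The $(2q-\delta,q)$-game: Maker wins on exponentially long boards}\label{secM}

We work in the dual graph $H$. With $2q$ edges per turn, Maker could leave only four exits from each red component, and keep these exits close together. When she is an edge short, she leaves one more exit next to the others and records a debt. Breaker can gather debts by merging components, but Maker will confine each debt to distance $O(q)$. Debts are then harmless while they are sparse, and she uses her full turns to spread them at random.

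Throughout, $\delta_0<1$ is sufficiently small, and
\[
s=2000q,\qquad Q=\lfloor q/289\rfloor,\qquad M=\lfloor1/\delta\rfloor-1,\qquad\theta=\sqrt\delta .
\]
Maker plays her first turn arbitrarily. A \emph{round} is a turn of Breaker followed by a turn of Maker. It is \emph{short} if she has $2q-1$ edges and \emph{full} if she has $2q$. Her $t$-th turn is short exactly when $[\delta(t-1),\delta t)$ contains an integer, so each short round is followed by at least $M$ full ones. We let the rounds continue, without moves, after the board is exhausted.

Distances are measured in the maximum norm. Tile $\mathbb Z^2$ by $s\times s$ \emph{boxes}, indexed by $\mathbb Z^2$. The \emph{box distance} between two vertices or boxes is the distance between the corresponding indices. Colour the boxes $1,2,3,4$ according to the parities of their two indices, so that distinct boxes of the same colour have box distance at least $2$. A vertex has the colour of its box.

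Next tile $\mathbb Z^2$ by $2\times2$ blocks, coloured black and white like a chessboard. Orient the $4$-cycle in each block cyclically, and orient all other edges from black blocks to white ones. Write $u\reach v$ if there is a directed path, possibly trivial, from $u$ to $v$. Every vertex has in-degree at most $3$, and $u\reach v$ implies that $u$ and $v$ are within distance $3$.

\subsection{Maker's records}

Maker labels each edge of $H$ as \emph{open}, \emph{closed} or a \emph{tree edge}. Tree edges are red and form a forest, whose components (isolated vertices included) are the \emph{clusters}. At the start of a round no open edge is red.

Each cluster has a vertex called its \emph{anchor} and a set of \emph{slots}. Each slot has two associated vertices, its \emph{position} and its \emph{base}. A slot is either empty or holds an open edge incident with its position. Every open edge $uv$ is held by exactly two slots: one of the cluster of $u$, with position $u$, and one of the cluster of $v$, with position $v$. Closing the edge empties both. A slot is \emph{incoming} if it holds an edge directed towards its position.

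Call a set of slots \emph{linked} if joining those whose bases are within distance $25$ gives a connected graph. Every cluster will satisfy the following.
\begin{enumerate}[(R1)]
\item For each slot there is a vertex $w$ with $w\reach\text{position}$ and $w\reach\text{base}$. If the slot is incoming, then $w$ is its position.
\item The slots are linked. If there are any, then one of them has its base within distance $25$ of the anchor.
\end{enumerate}
Clusters are either \emph{plain} or \emph{heavy}. Plain clusters satisfy a condition that implies both (R1) and (R2).
\begin{enumerate}[(R3)]
\item There are exactly four slots, and they have a common base $\rho$, the \emph{root}. At most three slots are incoming, and these have position $\rho$. The anchor and all four positions can be reached from $\rho$ by directed paths.
\end{enumerate}
Initially all edges are open. Each vertex is a plain cluster and is its own root and anchor. It has one slot for each incident edge of $\mathbb Z^2$, empty if that edge is not in $H$.

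Emptying a slot preserves (R1)--(R3). By (R1), the base and position of a slot are within distance $6$. So by (R2),
\begin{equation}\label{spread}
\text{in a cluster with $k$ slots, each position is within $31k$ of the anchor.}
\end{equation}

To \emph{cut a slot} from a heavy cluster is to remove one slot, closing any edge it holds, in such a way that (R2) still holds. This is possible because a connected graph on two or more vertices has at least two vertices that are not cut-vertices. If the cluster has no slots, cutting does nothing.

\subsection{Merging clusters}

Consider the open edges that Breaker has just claimed. Let $F$ be a maximal subset of them that forms a forest when each cluster is contracted to a point. The edges of $F$ become tree edges. Maker labels the others closed; each has both ends in one of the new clusters.

Let $T$ be a tree of this forest, with $r\geqslant1$ edges. Call its $r+1$ old clusters \emph{nodes}. A slot of a node is a \emph{leaf slot} if it does not hold an edge of $F$. The strategy below may designate $T$ as \emph{selected}. Put $\epsilon=1$ if it does and $\epsilon=0$ otherwise.

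One node of $T$ will be its \emph{head}. A slot $x$ \emph{walks} as follows. While the current slot holds an edge of $F$ leading away from the head into a plain node, move to one of the other three slots of that node, choosing one that is not incoming if possible. At the end, $x$ takes over the position and contents of the last slot reached, but keeps its own base. A node entered through an incoming slot always offers a slot that is not incoming, by (R3).

\medskip\noindent\textbf{Plain merge.} This is used if all nodes are plain and $T$ is not selected. Choose a node $A$ whose anchor has least colour. Starting from $A$, follow edges of $F$ against their direction until reaching a node that no edge of $F$ enters. This node is the head. The new cluster is plain. It has the anchor of $A$, and its slots are the four slots of the head, after they walk.

\medskip\noindent\textbf{Heavy merge.} This is used in all other cases. If every node is plain, first declare one of them heavy. The head is a heavy node whose anchor has least colour among the heavy nodes. The new cluster is heavy and has the anchor of the head.

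Let the heavy nodes have $k$ slots in total, and let all of these walk. A slot that ends up holding an edge of $F$ is \emph{stuck}, and is emptied. The \emph{candidates} are these $k$ slots, together with the leaf slots of plain nodes that were not taken over. The new cluster keeps a linked set of $k+\epsilon$ candidates, or all of them if there are fewer. The set is chosen to include a slot of the head whose base is within distance $25$ of the anchor.

\medskip
In both kinds of merge, every leaf slot that is neither kept nor taken over by a kept slot is \emph{discarded}. Any edge held by a discarded slot is closed.

\begin{lemma}\label{merge}
The merges are well defined and preserve the conditions on plain and heavy clusters. At most $2r-\epsilon$ leaf slots of $T$ are discarded.
\end{lemma}

\begin{proof}
Each plain node other than the head is entered by at most one walk, so distinct walks end in distinct slots.

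We check that each step of a walk preserves (R1). Suppose it crosses an edge $uv$ from position $u$ into a plain node with root $\rho$. If the edge is directed from $u$ to $v$, then $v=\rho$ and the next slot is not incoming, so the same $w$ works. Otherwise the current slot is incoming, so $\rho\reach v\reach u\reach\text{base}$, and we may take $w=\rho$.

In a plain merge, each edge of $F$ enters a node at its root. Hence the root of the head reaches the root of $A$, and so also the anchor of $A$. The incoming slots of the head do not move. Its other slots follow edges in their own direction and end in slots that are not incoming. Thus (R3) holds. Of the $4(r+1)-2r$ leaf slots, four are taken over and $2r$ are discarded.

For a heavy merge we must show that the candidates are linked. First, each plain node $A$ has a candidate $x_A$ whose base is within distance $9$ of the root $\rho$ of $A$. To find it, work with the slots as they were before the walks. Choose a slot of $A$ that is not incoming. If it holds an edge of $F$, cross that edge, and repeat if the new node is plain. The search never backtracks, so it ends at a leaf slot or at a slot of a heavy node. That slot has a position reachable from $\rho$, and some candidate has its base within distance $6$ of this position.

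Now let $uv\in F$. If $u$ is in a plain node $A$, then the base of $x_A$ is within distance $12$ of $u$. If $u$ is in a heavy node, then the slot of that node which held $uv$ is a candidate with base within distance $6$ of $u$. The same applies to $v$, and the two candidates obtained have bases within distance $25$. The slots of each heavy node are linked, as their bases have not changed. The remaining leaf slots of a plain node $A$ are adjacent to $x_A$. Since $T$ is connected, the candidates are linked, and the required subset exists.

Finally, suppose there are $h$ heavy nodes. Each stuck slot occupies one end of an edge leading from a heavy node towards the head, so at most $2(h-1)$ slots are stuck. There are $k+4(r+1-h)-2r$ leaf slots. If all candidates are kept, none is discarded. Otherwise the number discarded is at most
\[
k+4(r+1-h)-2r-\big(k+\epsilon-2(h-1)\big)=2r-2(h-1)-\epsilon.\qedhere
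\]
\end{proof}

\subsection{Maker's strategy}

Debts are recorded by \emph{tokens}. A token belongs to a heavy cluster and passes to the new cluster in a merge. It has a \emph{value} and an \emph{origin}, which is a tree edge of its cluster. Its \emph{home} is the box containing the tail of its origin. Tokens are \emph{temporary} or \emph{permanent}. After Breaker's turn, Maker proceeds as follows.

\begin{enumerate}[1.]
\item She forms $F$. If the round is full, she makes it a \emph{repair round} with probability $\theta$, independently of the past. If the round is short or a repair round, and $|F|=q$, she picks an edge $e\in F$ uniformly at random and selects its tree.
\item She merges each tree and claims the edges held by discarded slots. The cluster formed from a selected tree receives a token of value $5$ and origin $e$. This token is temporary in a short round and permanent in a repair round.
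\item In a repair round, if there is a temporary token, she cuts a slot from its cluster and claims any edge so closed. The token's value drops by $1$, and the token disappears if its value reaches $0$.
\item A temporary token that survives $M$ rounds after the one in which it was created becomes permanent.
\item Suppose a token has just been created permanent or become permanent, and that $Q$ earlier permanent tokens have had the same home. Then this box is declared \emph{bad}. Maker removes the token, and cuts from its cluster as many slots as its value. She does \emph{not} claim the edges closed in this step, and we call them \emph{gaps}.
\end{enumerate}

By Lemma~\ref{merge}, step 2 uses at most $2q$ edges, and at most $2q-1$ in a short or repair round. So the strategy is legal. Three properties hold at the end of every round.
\begin{enumerate}[(P1)]
\item There is at most one temporary token, and each box is home to at most $Q$ existing permanent tokens.
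\item A heavy cluster has no more slots than the total value of its tokens.
\item Every red edge is a gap or has both ends in one cluster.
\end{enumerate}
For (P2), note that a new token of value $5$ covers both the extra slot and the four slots of a node just declared heavy. Every later loss of value is matched by cutting slots.

\begin{lemma}\label{confine}
At the end of every round, each vertex is within box distance $7$ of the anchor of its cluster.
\end{lemma}

\begin{proof}
We show by induction on the rounds that the conclusion holds, and that the anchors of any two nodes in the same tree are within distance $s$.

Consider the start of a round and any box $B$. The heavy clusters anchored within box distance $1$ of $B$ lie in $17^2=289$ boxes. By (P1) and (P2), together they have at most $5(289Q+1)\leqslant10q$ slots. In particular, no heavy cluster has more than $10q$ slots.

Let $A_0,\dots,A_j$ be a path of nodes in a tree, where $A_i$ has anchor $a_i$ and $k_i$ slots. Suppose that $a_j$ is the first of these anchors at distance more than $s$ from $a_0$. The heavy nodes among $A_0,\dots,A_{j-1}$ have at most $10q$ slots, and $k_j\leqslant10q$. The plain nodes have at most $4(q+1)\leqslant8q$ slots. By \eqref{spread}, the distance from $a_0$ to $a_j$ is at most
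\[
\sum_{i=1}^{j}32(k_{i-1}+k_i)\leqslant64\cdot28q<s,
\]
a contradiction.

Now follow the anchor of the cluster containing a given vertex, starting from the vertex itself. Each merge moves it by box distance at most $1$. Its colour cannot increase, except in the one merge in which the cluster turns from plain to heavy. If its colour is unchanged, so is its box. It therefore changes box at most $3+1+3=7$ times.
\end{proof}

\subsection{Bad boxes are rare}

Fix a deterministic strategy for Breaker.

\begin{lemma}\label{prob}
For any set $E$ of edges of $H$, the probability that each edge of $E$ is the origin of a token that is at some time permanent is at most $(\theta/q)^{|E|}$.
\end{lemma}

\begin{proof}
A temporary token becomes permanent exactly when fewer than five of the next $M$ rounds are repair rounds. By Chernoff's bound, this has probability at most $\theta$ if $\delta_0$ is small enough.

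At the end of each round, give each $e\in E$ a weight as follows:
\begin{itemize}
\item $\theta/q$, if $e$ is not red;
\item $1$, if $e$ is the origin of a token that is or has been permanent;
\item the conditional probability that the temporary token becomes permanent, if $e$ is its origin;
\item $0$ otherwise.
\end{itemize}
A weight of the third kind evolves as a martingale, and does not increase in a repair round.

We claim that the product of the weights is a supermartingale. This is clear in a round in which Breaker claims no edge of $E$. If he claims two or more, the product becomes $0$. Suppose he claims exactly one, say $e$. In a full round, the product becomes $0$ unless the round is a repair round and $e$ is picked. That has probability at most $\theta/q$, and then $e$ has weight $1$ and no other weight increases. In a short round there is no earlier temporary token. The edge $e$ is picked with probability at most $1/q$, and then has weight at most $\theta$. This proves the claim.

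The product starts at $(\theta/q)^{|E|}$, and on the event in question it eventually equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maker}]
Take $C=2\cdot10^5$, so that $n\geqslant100s$. Suppose that Breaker wins, and use (F1) to choose a red path from row $0$ to row $n$. By (P3), deleting its gaps leaves pieces that each lie in one cluster. By Lemma~\ref{confine}, any two vertices of a cluster are within box distance $14$. So the path contains a gap, and both ends of every gap are within box distance $15$ of a bad box.

Following the path, and deleting repetitions, gives distinct bad boxes $B_1,\dots,B_J$ with consecutive box distances at most $44$. The first is within box distance $29$ of row $0$, and the last is within box distance $29$ of row $n$. Hence $58+44(J-1)\geqslant n/s-1$, which gives $J\geqslant j:=\lceil n/(60s)\rceil$. There are at most $m\cdot89^{2j}$ possibilities for $B_1,\dots,B_j$.

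A bad box contains the tails of $Q+1$ origins of permanent tokens, and at most $4s^2$ edges have their tail in a given box. Since $Q+1>q/289$, Lemma~\ref{prob} shows that $j$ given boxes are all bad with probability at most
\[
\left(\binom{4s^2}{Q+1}\Big(\frac\theta q\Big)^{Q+1}\right)^{j}\leqslant(K\theta)^{(Q+1)j},\qquad K=4\mathrm{e}\cdot2000^2\cdot289.
\]
Choose $\delta_0$ so that also $89^2K\delta_0^{1/4}\leqslant1$, and put $c=1/(4\cdot289\cdot120000)$. Breaker then wins with probability at most
\[
m\,(89^2K\theta)^{(Q+1)j}\leqslant m\,\delta^{(Q+1)j/4}<m\,\delta^{cn}\leqslant1.
\]
So no strategy of Breaker wins against every play of Maker. The game is finite and has perfect information, so Maker has a winning strategy.
\end{proof}

\section{Other games: Bridg-it with extra moves}\label{secO}

For a connected multigraph $G$, let $r(G)$ be its rank in the matroid of (F4), and put $D(G)=2(|V(G)|-1)-r(G)$. Then $D(G)\geqslant0$, with equality exactly when $G$ has two edge-disjoint spanning trees.

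\begin{lemma}\label{def}
Deleting an edge of $G$, and passing to either component if the edge is a bridge, increases $D$ by at most $1$. If $D(G)>0$, then contracting some edge decreases $D$ by at least $1$.
\end{lemma}

\begin{proof}
Deleting an edge lowers $r$ by at most $1$. If the edge is a bridge between $G_1$ and $G_2$, then $D(G)=D(G_1)+D(G_2)+1$. This proves the first claim.

Suppose $D(G)>0$. Doubling every edge raises the rank to $2(|V(G)|-1)$. By (F4), adding a copy $f'$ of some single edge $f$ already raises the rank. So $G+f'$ has disjoint forests $F_1\ni f'$ and $F_2$ of total size $r(G)+1$. The set $F_1-f'$ is a forest in $G/f$, and so is $F_2$ after the removal of at most one edge. Hence $r(G/f)\geqslant r(G)-1$, while $G/f$ has one vertex fewer than $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bridgit}]
We may assume that $m=\lfloor pn\rfloor+1$. Contract the two sides of $S_{m\times n}$ to vertices $a$ and $b$. During play, contract blue edges and delete red ones, and let $G$ be the component of $a$.

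Initially the edges form two forests. One consists of all vertical edges together with the $i$-th edge of row $i$ for $1\leqslant i<n$. The other consists of the remaining horizontal edges. Therefore
\[
D(G)=2\big((m-2)n+1\big)-(m-1)n-(m-2)(n-1)=m-n.
\]
While $D(G)>0$, Maker claims edges given by Lemma~\ref{def}. The $n$ rows are edge-disjoint paths from $a$ to $b$, so $b$ remains in $G$ until Breaker's $n$-th move. If $D(G)$ were positive after each of Maker's first $n$ turns, then after the last of them we would have
\[
D(G)\leqslant m-n-\lfloor pn\rfloor+(n-1)=0,
\]
a contradiction. So one of these turns ends with $D(G)=0$, and Maker wins by (F3).
\end{proof}

\section{Concluding remarks}\label{end}

With $2q$ edges on every turn, Maker needs no tokens and creates no gaps. Lemma~\ref{confine} then shows that she can keep every red dual component to diameter $O(q)$, in all directions at once. For $q=1$ this is essentially the strategy of Hod and Naor \cite{HN}.

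The main case that we leave open is the integer one.

\begin{question}
For $q\geqslant2$, is $m_0(n;2q-1,q)$ at least exponential in $n$?
\end{question}

A box has $\Theta(q^2)$ edges. If Maker is short on every turn, it can therefore become home to $\Theta(q)$ tokens. This is the same order as the quota $Q$, but with a much larger constant. Our strategy budgets two edges for each of Breaker's, and makes no attempt to force a saving. To reach $\delta=1$ we expect that one must force savings when Breaker gathers tokens, perhaps using the geometric ideas of \cite{DMS}.

Our bounds also leave a gap between $n$ and $n^2$ in the exponent.

\begin{question}
For fixed $q$ and small fixed $\delta>0$, is $\log m_0(n;2q-\delta,q)$ of order $n^2$?
\end{question}

The exponent in Theorem~\ref{breaker} is a bound on the length of a game of Bridg-it, so this is closely tied to \cite[Question 6.6]{DF1}.

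\end{document}
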